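\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\begin{document}
\title{Connection Formulae for the Radial Toda Equations of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The connection problem for the real solutions of the periodic radial Toda system,
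\[
w_j''(x)+\frac{w_j'(x)}{x}=\me^{w_{j-1}(x)-w_j(x)}-\me^{w_j(x)-w_{j+1}(x)},\qquad j\in\mathbb{Z}/N\mathbb{Z},
\]
is solved for every $N\geqslant2$. The behaviour of a solution as $x\to+0$ determines, through a product of gamma functions, a measure with $N$ atoms on the unit circle. The Verblunsky coefficients of this measure give the amplitudes and phases of the oscillations as $x\to+\infty$. The large-$x$ asymptotics is proved for the affine Toda equation of any simple Lie algebra. For solutions bounded at the origin it is explicit, in every type, in terms of the initial value.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\fg$ be a complex simple Lie algebra of rank $n$, $\fh$ a Cartan subalgebra, and $\fh_{\mathbb R}$ the real span of the coroots. An invariant form $(\cdot,\cdot)$, positive on $\fh_{\mathbb R}$, identifies $\fh$ with its dual. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\alpha_0$ the lowest root, and $n_0=1,n_1,\dots,n_n$ the positive integers with $\sum n_i\alpha_i=0$. Their sum $h$ is the Coxeter number. The subject of this paper is the radial Toda equation
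\begin{equation}\label{eq:toda}
w''(x)+\frac{w'(x)}{x}=-\sum_{i=0}^n n_i\,\me^{\alpha_i(w(x))}\alpha_i,\qquad x>0,\quad w(x)\in\fh_{\mathbb R}.
\end{equation}
For $\fg=\mathfrak{sl}_N$ it is the periodic system
\begin{equation}\label{eq:todaA}
w_j''+\frac{w_j'}{x}=\me^{w_{j-1}-w_j}-\me^{w_j-w_{j+1}},\qquad j\in\mathbb{Z}/N\mathbb{Z},\quad \sum_j w_j=0.
\end{equation}
A solution grows at most logarithmically as $x\to+0$, and is a damped superposition of $n$ oscillations as $x\to+\infty$. Each regime carries $2n$ real parameters. The connection problem is to express the second set through the first.

The answer is known when \eqref{eq:todaA} reduces to a scalar equation. For $N=2$ this is a third Painlev\'e equation; see Its and Novokshenov \cite{IN}, and Bobenko and Its \cite{BI} for the solutions regular at the origin. For $N=3$ and $w_j=-w_{-j}$ it is the degenerate third Painlev\'e equation, treated by Kitaev \cite{Kit} and by Kitaev and Vartanian \cite{KV04}. Guest, Its, Kosmakov, Miyahara, and Odoi \cite{GIKMO} posed the problem for type $A_n$ and solved the scalar case of type $A_2$ by the nonlinear steepest descent method. They identify the size of the Riemann--Hilbert problem as the main technical difficulty. I know of no solution beyond the scalar cases. The equation with the opposite sign, the $tt^*$-Toda equation, has been studied in higher rank \cite{TW,GIL,GH}, but its global solutions decay exponentially and do not oscillate.

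The starting point here is the paper of Kitaev and Vartanian \cite{KV23} on algebroid solutions. Their main example is the solution $H(r)$ of the degenerate third Painlev\'e equation that is holomorphic at the singular point $r=0$. They remove the normalization from its monodromy data, find that what remains is rational in $H(0)$, and so obtain the asymptotics at infinity in terms of the initial value. I carry this idea to arbitrary rank. The normalization-free data become $n$ matrix coefficients $a_k$, one for each fundamental representation. For solutions bounded at the origin they are rational in the numbers $\me^{\alpha_i(w(0))}$, and a gauge transformation by a power function extends their calculation to all real solutions. At infinity each $a_k$ is governed by a single crossing of two eigenvalues, so no matrix Riemann--Hilbert problem is needed.

Several tools are borrowed. The Lax pair is the radial form of that in \cite{MOP}. The calculation of conserved data at both ends is the direct isomonodromy method \cite{IN}. The geometry of the Coxeter plane is due to Kostant and Steinberg \cite{Kos,St}; it was applied to the Toda masses in \cite{Fr,FLO} and to Stokes data in \cite{GH}. Recessive solutions in the fundamental representations are familiar from the ODE/IM correspondence \cite{MRV}. The two-level model is Zener's \cite{Zen}.

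The paper is organized as follows.

Section~\ref{sec:ends} parametrizes all real solutions by their behaviour at the origin and gives an a priori bound at infinity. Section~\ref{sec:coxeter} collects the required facts about the Coxeter plane. In Section~\ref{sec:mondata} the numbers $a_k$ are defined and shown to be conserved.

Section~\ref{sec:large} contains the large-$x$ asymptotics for every $\fg$ (Theorem~\ref{th:main}). For solutions bounded at the origin all its parameters are explicit. For the other solutions they involve the connection vectors of one linear equation, \eqref{eq:model}, which I evaluate in closed form only in type $A$.

That evaluation is made in Section~\ref{sec:typeA}. The result, Theorem~\ref{th:A}, solves the connection problem for \eqref{eq:todaA} completely, for every $N$ and with no symmetry imposed on the solution. It also shows that every set of amplitudes and phases belongs to exactly one solution. Appendix~\ref{app:zener} treats the two-level model.

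\section{Real Solutions near the Singular Points}\label{sec:ends}
\begin{proposition}\label{prop:zero}
Every real solution of \eqref{eq:toda} extends to all $x>0$. There are unique $\gamma,\rho\in\fh_{\mathbb R}$, with
\begin{equation}\label{eq:alcove}
\kappa_i:=1+\alpha_i(\gamma)>0,\qquad i=0,\dots,n,
\end{equation}
such that, for $\kappa=\min\kappa_i$,
\begin{equation}\label{eq:zero}
w\underset{x\to+0}{=}2\gamma\ln\frac x2+\rho+\cO(x^{2\kappa}),\qquad
xw'\underset{x\to+0}{=}2\gamma+\cO(x^{2\kappa}).
\end{equation}
Conversely, each pair $(\gamma,\rho)$ satisfying \eqref{eq:alcove} belongs to exactly one solution.
\end{proposition}
\begin{proof}
Put $t=\ln x$ and $q_i=2t+\alpha_i(w)$, so that $\ddot w=-\sum n_i\me^{q_i}\alpha_i$. The function $K=\frac12|\dot w|^2+\sum n_i\me^{q_i}$ satisfies $0\leqslant\dot K=2\sum n_i\me^{q_i}\leqslant2K$. Hence the solution is global, $\dot w$ is bounded as $t\to-\infty$, and each $\me^{q_i}$ is integrable there. It follows that $\dot w$ has a limit $2\gamma$, that $q_i\to-\infty$, and that $\dot q_i\to2\kappa_i\geqslant0$.

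Suppose that $I=\{i:\kappa_i=0\}$ is not empty. It is a proper subset, because $\sum n_i\kappa_i=h$. So the $\alpha_i$, $i\in I$, are the simple roots of a finite root system. Let $\sum_{i\in I}c_i\alpha_i$ be the sum of its positive roots. Then $c_i>0$, and this vector has a positive product with each $\alpha_i$, $i\in I$. For $Q=\sum_{i\in I}c_iq_i$ we get $\ddot Q\leqslant C\me^{ct}$ with $c>0$, since $\me^{q_j}$ decays exponentially for $j\notin I$. As $\dot Q(-\infty)=0$, the function $Q$ is bounded below as $t\to-\infty$. This contradicts $q_i\to-\infty$, and proves \eqref{eq:alcove}.

Now all the $\me^{q_i}$ decay exponentially, and two integrations give
\[
w=2\gamma(t-\ln2)+\rho-\int_{-\infty}^t(t-t')\sum n_i\me^{q_i(t')}\alpha_i\,\md t'.
\]
This implies \eqref{eq:zero}. For given $(\gamma,\rho)$ the same equation is a contraction on a half-line $t\leqslant t_0$, which gives the converse.
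\end{proof}

\begin{proposition}\label{prop:decay}
For every real solution, $|w|+|w'|=\cO(x^{-1/2})$ as $x\to+\infty$.
\end{proposition}
\begin{proof}
The potential $U(w)=\sum n_i(\me^{\alpha_i(w)}-1)$ is convex and proper, with a nondegenerate minimum $U(0)=0$. The energy $\mathcal E=\frac12|w'|^2+U$ satisfies $\mathcal E'=-|w'|^2/x$. So $w$ and $w'$ are bounded for $x\geqslant1$, and $\int^\infty|w'|^2x^{-1}\md x<\infty$. By convexity and \eqref{eq:toda},
\[
U\leqslant(w,\nabla U)=|w'|^2-(w,w')'-(w,w')/x.
\]
Dividing by $x$ and integrating by parts gives $\int^\infty\mathcal E\,x^{-1}\md x<\infty$. Thus $\mathcal E\to0$.

For large $x$ the function $F=x\mathcal E+\frac12(w,w')$ is comparable with $x\mathcal E$, and
\[
F'=U-\tfrac12(w,\nabla U)-\frac{(w,w')}{2x}=\cO\big(\mathcal E^{3/2}+\mathcal E/x\big).
\]
This gives first $F'=o(F/x)$, so $F=\cO(x^{1/4})$, and then $F'=\cO(x^{-9/8})$. Hence $F$ is bounded.
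\end{proof}

\section{The Coxeter Plane}\label{sec:coxeter}
Let $*$ be the antilinear anti-involution of $\fg$ that fixes $\fh_{\mathbb R}$ and defines the compact form. Each finite-dimensional module carries a Hermitian product $\langle\cdot,\cdot\rangle$, linear in the second argument, for which $*$ is the adjoint. Choose root vectors $E_i$ for the $\alpha_i$ with $[E_i,E_i^*]=n_i\alpha_i$. Define $Z\in\fh_{\mathbb R}$ by $\alpha_i(Z)=1$ for $i\geqslant1$, and put
\[
\Lambda=\sum_{i=0}^nE_i,\qquad \omega=\me^{2\pi\mi/h},\qquad \Omega=\me^{2\pi\mi Z/h},\qquad \sigma=\operatorname{Ad}\Omega.
\]
Then $\sigma\Lambda=\omega\Lambda$ and $[\Lambda,\Lambda^*]=0$. The automorphism $\sigma$ has order $h$, and its fixed subalgebra is $\fh$. By Kostant \cite{Kos}, the centralizer $\fa$ of $\Lambda$ is a Cartan subalgebra, and $\sigma$ acts on $\fa$ as a Coxeter element, hence without nonzero fixed vectors.

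From now on, roots $\beta$ and weights $\varpi$ are taken with respect to $\fa$, and $\beta^\vee\in\fa$ is the coroot. There are $nh$ roots. Consider the Hermitian elements
\[
X(\varphi)=\me^{\mi\varphi}\Lambda+\me^{-\mi\varphi}\Lambda^*\in\fa,\qquad \sigma X(\varphi)=X(\varphi+2\pi/h).
\]
For each root write
\begin{equation}\label{eq:root}
\beta(X(\varphi))=-2m_\beta\sin(\varphi-\varphi_\beta),\qquad m_\beta=|\beta(\Lambda)|>0,\quad\varphi_\beta\in\mathbb R/2\pi\mathbb Z.
\end{equation}
Then $m_{\sigma\beta}=m_\beta$ and $\varphi_{\sigma\beta}=\varphi_\beta+2\pi/h$. So the roots form $n$ orbits of length $h$. Let $\cV_1,\dots,\cV_n$ be the fundamental modules.

\begin{lemma}\label{lem:coxeter}
There are roots $\beta_1,\dots,\beta_n$ representing the $\sigma$-orbits, and extremal weights $\varpi_k$ of $\cV_k$, with the following properties. Write $m_k=m_{\beta_k}$, and let $\varphi_k\in\mathbb R$ represent $\varphi_{\beta_k}$.
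\begin{enumerate}
\item[\rm(1)] On the interval $J_k=(\varphi_k-2\pi/h,\varphi_k)$ the largest eigenvalue of $X(\varphi)$ in $\cV_k$ is
\[
\varpi_k(X(\varphi))=m_k\,\frac{\cos(\varphi-\varphi_k+\pi/h)}{\sin(\pi/h)}.
\]
It is simple, and its distance from the rest of the spectrum is at least a positive constant times $\operatorname{dist}(\varphi,\partial J_k)$.
\item[\rm(2)] $\sigma\varpi_k=\varpi_k-\beta_k$ and $\varpi_k(\beta_k^\vee)=1$. The largest eigenvalue of $X(\varphi_k)$ in $\cV_k$ is double, with weights $\varpi_k$ and $\sigma\varpi_k$.
\item[\rm(3)] Every root $\beta\neq\beta_k$ with $\varphi_\beta\equiv\varphi_k$ is orthogonal to $\varpi_k$ and to $\beta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X(\varphi_0)$ lie in an open chamber $C$. As $\varphi$ increases by $2\pi/h\leqslant\pi$, exactly one root of each orbit passes from positive to negative values. So the path crosses $n$ walls and ends in $\sigma C$. This expresses $\sigma$ as a word of length $n$ in the simple reflections of $C$. Since $\sigma$ fixes no nonzero vector, each simple reflection occurs, and therefore occurs once.

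The walls through one point of the path are crossed together. They contribute a reduced word for the longest element of a parabolic subgroup. This word has no repeated letter, so the subgroup has type $A_1\times\dots\times A_1$. Thus the roots that become negative at that point are mutually orthogonal simple roots of the chamber being left.

Let $\beta_k$ be the one of type $k$, and $\varpi_k$ the $k$th fundamental weight of the chamber being left. This gives (3). The $k$th fundamental weight of the current chamber changes only at the points $\varphi_k+(2\pi/h)\mathbb Z$. So it equals $\varpi_k$ on $J_k$, and equals $\sigma\varpi_k=\varpi_k-\beta_k$ on the next interval. Every other weight of $\cV_k$ is obtained from the highest one by subtracting the $k$th simple root and then further simple roots. This gives the assertions on multiplicities and on the gap.

Finally, $\varpi_k(X(\varphi))$ is a sinusoid that is positive on $J_k$ and takes equal values at its ends. So it equals $M\cos(\varphi-\varphi_k+\pi/h)$ with $M>0$. Subtracting $(\sigma\varpi_k)(X(\varphi))$ and comparing with \eqref{eq:root} gives $m_k=M\sin(\pi/h)$.
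\end{proof}

Let $v_k\in\cV_k$ be a unit vector of weight $\varpi_k$. Then $\Omega v_k$ has weight $\varpi_k-\beta_k$. Let $e_k$ be the root vector of $\beta_k$ normalized by $e_k\Omega v_k=v_k$; it satisfies $[e_k,e_k^*]=\beta_k^\vee$. Put
\begin{equation}\label{eq:uk}
u_k=\sum_{j=0}^{h-1}\sigma^je_k.
\end{equation}
These vectors are $\sigma$-invariant and independent, so they form a basis of $\fh$. On $\fh$ the operator $\operatorname{ad}\Lambda\operatorname{ad}\Lambda^*$ is $w\mapsto\sum n_i\alpha_i(w)\alpha_i$, the Hessian of $U$ at $0$. Its positive square root $\mathbf m$ preserves $\fh_{\mathbb R}$, and $\mathbf mu_k=m_ku_k$.

\section{The Monodromy Data}\label{sec:mondata}
Put $W=\sum\me^{\alpha_i(w)/2}E_i$. Equation \eqref{eq:toda} is the compatibility condition of the system
\begin{equation}\label{eq:lax}
\lambda\partial_\lambda\psi=-\frac x2L\psi,\qquad
\partial_x\psi=-\frac12\big(\lambda W-\lambda^{-1}W^*\big)\psi,\qquad
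L=\lambda W+\lambda^{-1}W^*+w'.
\end{equation}
We write $\lambda=\me^{s+\mi\varphi}$ with $s,\varphi\in\mathbb R$. For $s=0$, the equations in $\varphi$ and in $x$ have anti-Hermitian coefficients. Also $L(\omega\lambda)=\Omega L(\lambda)\Omega^{-1}$, and $\Omega^{-1}\psi(x,\varphi+2\pi/h)$ is a solution whenever $\psi(x,\varphi)$ is. Therefore, for $s=0$ and any nonzero solution with values in $\cV_k$, the ratio
\begin{equation}\label{eq:ratio}
a[\psi]=\frac{\langle\Omega\psi(x,\varphi),\psi(x,\varphi+2\pi/h)\rangle}{\langle\psi(x,\varphi),\psi(x,\varphi)\rangle}
\end{equation}
is independent of $x$ and $\varphi$.

A distinguished solution is selected with the help of the linear equation
\begin{equation}\label{eq:model}
\xi\frac{\md y}{\md\xi}=-(\xi\Lambda+\gamma)y,\qquad y\in\cV_k.
\end{equation}
On the ray $\arg\xi=\varphi_k-\pi/h$, the eigenvalue of $\xi\Lambda$ with the largest real part is simple, with eigenvector $v_k$. So \eqref{eq:model} has a recessive solution $y_k$, unique up to a factor, whose direction tends to that of $v_k$ as $\xi\to\infty$ along this ray \cite[\S12]{Was}. The function $Y=\xi^\gamma y$ satisfies $\md Y/\md\xi=-\sum\xi^{\kappa_i-1}E_iY$. By \eqref{eq:alcove} it has a limit at $\xi=0$, the same along all rays, and nonzero if $y\neq0$.

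\begin{definition}\label{def:a}
Let $c_k=\lim_{\xi\to0}\xi^\gamma y_k(\xi)$. The monodromy data of the solution with parameters $(\gamma,\rho)$ are
\begin{equation}\label{eq:ak}
a_k=\frac{\langle c_k,\me^{\rho}\,T c_k\rangle}{\langle c_k,\me^{\rho}c_k\rangle},\qquad T=\Omega^{-1}\me^{-2\pi\mi\gamma/h},\qquad k=1,\dots,n.
\end{equation}
\end{definition}

\begin{remark}\label{rem:regular}
The solutions bounded at the origin are those with $\gamma=0$. For them $\rho=w(0)$, $y_k=\me^{-\xi\Lambda}v_k$, and $c_k=v_k$. Thus
\begin{equation}\label{eq:akregular}
a_k=\frac{\langle v_k,\me^{w(0)}\Omega^{-1}v_k\rangle}{\langle v_k,\me^{w(0)}v_k\rangle},
\end{equation}
a rational function of the numbers $\me^{\alpha_i(w(0))}$. This is the counterpart of Lemma~4.1 of \cite{KV23}.
\hfill$\blacksquare$\end{remark}

\begin{proposition}\label{prop:conserved}
System \eqref{eq:lax} has a solution $\psi_k$ with values in $\cV_k$ such that $a[\psi_k]=a_k$ and such that, at $s=0$ and $\varphi=\varphi_k-\pi/h$, it is proportional to $v_k+\cO(x^{-1/2})$ as $x\to+\infty$.
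\end{proposition}
\begin{proof}
Fix $\varphi=\varphi_k-\pi/h$. Use the variables $\xi=x\lambda/2$ and $\eta=x/(2\lambda)$, each of which runs over a ray. For $y=\me^{-w/2}\psi$, system \eqref{eq:lax} reads
\begin{equation}\label{eq:lightcone}
\partial_\xi y=-(\Lambda+\partial_\xi w)y,\qquad
\partial_\eta y=\sum\me^{\alpha_i(w)}E_i^*\,y.
\end{equation}
For $Y=\xi^\gamma y$ it becomes
\[
\partial_\xi Y=-\Big(\sum\xi^{\kappa_i-1}E_i+\partial_\xi w-\frac\gamma\xi\Big)Y,\qquad
\partial_\eta Y=\sum\xi^{-\alpha_i(\gamma)}\me^{\alpha_i(w)}E_i^*\,Y.
\]
By \eqref{eq:zero}, for bounded $\xi$ and $\eta$ the two coefficients are $\cO(|\xi|^{\kappa-1})$ and $\cO(|\eta|^{\kappa-1})$. By Gronwall's inequality, $Y$ extends continuously to $\eta=0$, including the corner $\xi=\eta=0$, and $\psi\mapsto Y(0,0)$ is a linear isomorphism. Letting $\eta\to0$ in the first equation shows that $y(\xi,0)$ solves \eqref{eq:model}. Define $\psi_k$ by $Y(0,0)=c_k$. Then $y(\xi,0)=y_k(\xi)$.

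For $s=0$ and $x\to+0$ we have $\psi_k=\me^{w/2}\xi^{-\gamma}Y\to\me^{-\mi\varphi\gamma}\me^{\rho/2}c_k$. This limit holds for all $\varphi$, because $\frac x2L\to\gamma$ uniformly on $|\lambda|=1$. Substitution in \eqref{eq:ratio} gives $a[\psi_k]=a_k$.

Now fix a large $x$, put $\varepsilon=x^{-1/2}$, and let $s\to+\infty$. The norm of the second coefficient in \eqref{eq:lightcone}, integrated from $0$ to $\eta=x^2/(4\xi)$, is a constant depending on $x$ divided by $|\xi|$. So the direction of $\psi_k$ tends to that of $\me^{w/2}v_k=v_k+\cO(\varepsilon)$.

Write $\psi_k=pv_k+\chi$ with $\chi\perp v_k$, and put $Q=\|\chi\|/|p|$. For $s\geqslant0$, Proposition~\ref{prop:decay} gives $L=\lambda\Lambda+\lambda^{-1}\Lambda^*+\cO(\varepsilon\cosh s)$. The main term preserves $\mathbb Cv_k$ and $v_k^\perp$, and its Hermitian part is $X(\varphi)\cosh s$. If $\Delta>0$ is the gap below the largest eigenvalue of $X(\varphi)$, then
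\[
\frac{\md\ln Q}{\md s}\geqslant\frac x2\cosh s\,\Big(\Delta-C\varepsilon\big(2+Q+Q^{-1}\big)\Big).
\]
Take $C_1$ large and independent of $x$. For large $x$ the right side is positive at $Q=C_1\varepsilon$, so this level can be crossed only upwards. Since $\lim_{s\to\infty}Q<C_1\varepsilon$, we have $Q<C_1\varepsilon$ at $s=0$.
\end{proof}

\section{Large-$x$ Asymptotics of $w(x)$}\label{sec:large}
\begin{theorem}\label{th:main}
Let $w$ be a real solution of \eqref{eq:toda} with monodromy data \eqref{eq:ak}. Then $|a_k|<1$. Put
\begin{equation}\label{eq:nu}
\nu_k=-\frac1{2\pi}\ln\big(1-|a_k|^2\big),
\end{equation}
and let $\nu_\beta=\nu_k$ for $\beta$ in the $\sigma$-orbit of $\beta_k$. Then
\begin{equation}\label{eq:main}
w'-\mi\,\mathbf mw\underset{x\to+\infty}{=}\frac2{\sqrt x}\sum_{k=1}^n\sqrt{m_k\nu_k}\;\me^{-\mi\vartheta_k(x)}u_k+\cO\big(x^{-5/8}\ln x\big),
\end{equation}
where
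\begin{align}
\vartheta_k(x)&=\Psi_k(x;\nu)+\frac\pi4-\arg\Gamma(1+\mi\nu_k)+\arg a_k,\label{eq:phase}\\
\Psi_k(x;\nu)&=m_kx+\nu_k\ln(4m_kx)-\sum_{\beta:\,\varphi_\beta\not\equiv\varphi_k}\beta_k(\beta^\vee)\,\nu_\beta\ln\Big|\sin\frac{\varphi_\beta-\varphi_k}2\Big|.\label{eq:Psi}
\end{align}
If $a_k=0$, the $k$th term of \eqref{eq:main} is absent.
\end{theorem}
The real and imaginary parts of \eqref{eq:main}, taken with respect to $\fh_{\mathbb R}$, give $w'$ and $w$. For the proof we evaluate \eqref{eq:ratio} at a fixed large $x$. From here to the end of the proof, $\lambda=\me^{\mi\varphi}$, a dot denotes $\partial_\varphi$, and
\[
\varepsilon=x^{-1/2},\qquad\delta=x^{-3/8},\qquad\text{so that}\qquad \varepsilon/\delta=x\delta^3=x^{-1/8}.
\]

\subsection{The Largest Eigenvalue}
Choose root vectors with $[e_\beta,e_\beta^*]=\beta^\vee$ and $e_{\beta_k}=e_k$. Since $\sigma w=w$, the element $w$ has no component in $\fa$, and $w=\sum_\beta w_\beta e_\beta=\sum_kw_{\beta_k}u_k$. Put
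\[
g_\beta=w_\beta'-\mi m_\beta w_\beta,\qquad
\tilde\nu_\beta=\frac{x|g_\beta|^2}{4m_\beta},\qquad
b_k=\frac{\sqrt x\,g_{\beta_k}}{2\sqrt{m_k}}.
\]
Then
\begin{equation}\label{eq:modes}
w'-\mi\,\mathbf mw=\frac2{\sqrt x}\sum_k\sqrt{m_k}\,b_ku_k.
\end{equation}
The numbers $\tilde\nu_\beta$ are constant on $\sigma$-orbits, and $\tilde\nu_k:=\tilde\nu_{\beta_k}=|b_k|^2$. They are bounded by Proposition~\ref{prop:decay}. Also $|w_\beta'+\mi m_\beta w_\beta|=|g_{-\beta}|$, because $w^*=w$. Expanding in $w$, we get $L=X+L_1+L_2+\cO(\varepsilon^3)$, where
\begin{equation}\label{eq:L12}
L_1=w'-\frac\mi2[w,\dot X]=\sum_\beta\big(w_\beta'-\mi m_\beta\cos(\varphi-\varphi_\beta)\,w_\beta\big)e_\beta,\qquad
L_2=\frac18[w,[w,X]].
\end{equation}
Let $\mu(\varphi)$ be the largest eigenvalue of $L$ in $\cV_k$. It has period $2\pi/h$.

\begin{lemma}\label{lem:eigenvalue}
For $\varphi\in J_k$ with $d=\operatorname{dist}(\varphi,\partial J_k)\geqslant\delta$,
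\begin{equation}\label{eq:mu}
\frac x2\mu(\varphi)=\frac x2\varpi_k(X(\varphi))-\frac12\sum_\beta\varpi_k(\beta^\vee)\,\tilde\nu_\beta\cot\frac{\varphi-\varphi_\beta}2+\cO(\varepsilon d^{-2}).
\end{equation}
Terms with $\varpi_k(\beta^\vee)=0$ are omitted here and in the proof.
\end{lemma}
\begin{proof}
The gap is at least a constant times $d\gg\varepsilon$, so second-order perturbation theory gives $\mu$ with an error $\cO(\varepsilon^3d^{-2})$. We have $\langle v_k,L_1v_k\rangle=0$. The component of $L_2$ in $\fa$ is $\frac18\sum\beta(X)|w_\beta|^2\beta^\vee$. Since $\varpi_k$ is extremal, $\|e_\beta v_k\|^2=\max\{0,-\varpi_k(\beta^\vee)\}$. Let $L_{1,\beta}$ be the coefficient of $e_\beta$ in $L_1$; then $|L_{1,-\beta}|=|L_{1,\beta}|$. The correction to $\varpi_k(X)$ is therefore
\[
\frac12\sum_\beta\frac{\varpi_k(\beta^\vee)}{\beta(X)}\Big(|L_{1,\beta}|^2+\frac14\beta(X)^2|w_\beta|^2\Big).
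\]
With $c=\cos(\varphi-\varphi_\beta)$, the bracket equals $\frac12(1+c)|g_\beta|^2+\frac12(1-c)|g_{-\beta}|^2$. Replacing $\beta$ by $-\beta$ changes the sign of $c$, so the two halves contribute equally. Now \eqref{eq:root} gives \eqref{eq:mu}.
\end{proof}

\subsection{Passage through the Crossing}
Let $P(\varphi'',\varphi')$ be the propagator of $\mi\dot\psi=\frac x2L\psi$. It is unitary. So, by Duhamel's formula, an approximate solution differs from the exact one with the same initial value by at most the integral of the norm of its residual.

\begin{lemma}\label{lem:outer}
If $\varphi',\varphi''\in J_k$ are at distance at least $\delta$ from $\partial J_k$, then
\[
P(\varphi'',\varphi')v_k=\exp\Big(-\frac{\mi x}2\int_{\varphi'}^{\varphi''}\mu\,\md\varphi\Big)v_k+\cO(x^{-1/8}).
\]
The same holds on $J_k+2\pi/h$, with $\Omega v_k$ in place of $v_k$.
\end{lemma}
\begin{proof}
Let $z(\varphi)$ be a unit eigenvector for $\mu$, with $\langle z,\dot z\rangle=0$ and $z=v_k+\cO(\varepsilon)$ at the midpoint of $J_k$. Its distance from the line $\mathbb Cv_k$ is $\cO(\varepsilon/d)$. We have $\dot Xv_k\in\mathbb Cv_k$ and $\dot L-\dot X=\cO(\varepsilon)$. So the component of $\dot Lz$ orthogonal to $z$ is $\cO(\varepsilon/d)$.

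Differentiating $Lz=\mu z$ and using the gap gives $\dot z=\cO(\varepsilon/d^2)$. Thus $\int\|\dot z\|\,\md\varphi=\cO(\varepsilon/\delta)$, and $z=v_k+\cO(\varepsilon/\delta)$. The residual of $\exp(-\frac{\mi x}2\int\mu)\,z$ has norm $\|\dot z\|$, which proves the first assertion. The second follows by conjugation with $\Omega$.
\end{proof}

Put $\mu_*=\varpi_k(X(\varphi_k))$, $S=\sqrt{m_kx}\,\delta$, and
\begin{equation}\label{eq:G}
G(\nu)=\frac{\sqrt{2\pi}\,\me^{-\pi\nu/2-\pi\mi/4}}{\Gamma(1-\mi\nu)},\qquad\text{so that}\qquad \nu|G(\nu)|^2=1-\me^{-2\pi\nu}.
\end{equation}

\begin{lemma}\label{lem:inner}
\[
\langle\Omega v_k,P(\varphi_k+\delta,\varphi_k-\delta)v_k\rangle
=\bar b_k\,G(\tilde\nu_k)\,\me^{-\mi(x\mu_*\delta+S^2/2+2\tilde\nu_k\ln S)}+\cO(x^{-1/8}).
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of $v_k$ and $\Omega v_k$. By Lemma~\ref{lem:coxeter}(2), it is the spectral projection of $X(\varphi_k)$ for the eigenvalue $\mu_*$. So there is a unitary $R=1+\cO(\varepsilon)$ such that $R^*L(\varphi_k)R$ commutes with $\Pi$. Since $(X(\varphi_k)-\mu_*)\Pi=0$, we have $\Pi R^*(X(\varphi_k)-\mu_*)R\Pi=\cO(\varepsilon^2)$. Therefore, for $|\tau|\leqslant\delta$,
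\[
R^*L(\varphi_k+\tau)R\,\Pi=\big(\mu_*+\tau\dot X(\varphi_k)+\Pi L_1(\varphi_k)\big)\Pi+\cO(\delta^2).
\]
By Lemma~\ref{lem:coxeter} and \eqref{eq:L12}, the matrix of the main term in the basis $v_k,\Omega v_k$ is
\[
\mu_*+\begin{pmatrix}-m_k\tau&g_{\beta_k}\\ \bar g_{\beta_k}&m_k\tau\end{pmatrix}.
\]
Dropping the remainder changes the solution on $[-\delta,\delta]$ by $\cO(x\delta^3)$, and replacing $R$ by $1$ at the ends changes it by $\cO(\varepsilon)$. The scalar $\mu_*$ contributes the factor $\me^{-\mi x\mu_*\delta}$. In the variable $s=\sqrt{m_kx}\,\tau$, what remains is system \eqref{eq:zener} with $b=b_k$ on $[-S,S]$. Apply Lemma~\ref{lem:zener}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:conserved},
\[
a_k=\langle\Omega v_k,P(\varphi_k+\pi/h,\varphi_k-\pi/h)v_k\rangle+\cO(\varepsilon).
\]
Split the interval at $\varphi_k\pm\delta$. By Lemma~\ref{lem:outer} and the periodicity of $\mu$, the two outer parts together contribute the factor $\me^{-\mi\Theta}$, up to $\cO(x^{-1/8})$, where
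\[
\Theta=\frac x2\int_{\varphi_k-2\pi/h+\delta}^{\varphi_k-\delta}\mu\,\md\varphi.
\]
We integrate \eqref{eq:mu}. Its error term gives $\cO(\varepsilon/\delta)$. Its first term gives
\[
m_kx\,\frac{\sin(\pi/h-\delta)}{\sin(\pi/h)}=m_kx-x\mu_*\delta-\frac{S^2}2+\cO(x\delta^3).
\]
In the second term, use $\sigma\beta$ as the summation variable at the lower limit. The result is
\[
-\sum_\beta\tilde\nu_\beta\Big(\varpi_k(\beta^\vee)\ln\Big|\sin\frac{\varphi_k-\delta-\varphi_\beta}2\Big|-(\sigma\varpi_k)(\beta^\vee)\ln\Big|\sin\frac{\varphi_k+\delta-\varphi_\beta}2\Big|\Big).
\]
By Lemma~\ref{lem:coxeter}, the only root with $\varphi_\beta\equiv\varphi_k$ that contributes is $\beta_k$, and it gives $-2\tilde\nu_k\ln(\delta/2)+\cO(\delta)$. Since $\varpi_k-\sigma\varpi_k=\beta_k$, the other roots give the last term of \eqref{eq:Psi}, with $\tilde\nu$ in place of $\nu$, up to $\cO(\delta)$.

Now multiply by the result of Lemma~\ref{lem:inner}. The terms $x\mu_*\delta$ and $S^2/2$ cancel, and $2\ln(2S/\delta)=\ln(4m_kx)$. We obtain
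\begin{equation}\label{eq:key}
a_k=\bar b_k\,G(\tilde\nu_k)\,\me^{-\mi\Psi_k(x;\tilde\nu)}+\cO(x^{-1/8}).
\end{equation}
Taking moduli and using \eqref{eq:G} gives $|a_k|^2=1-\me^{-2\pi\tilde\nu_k}+\cO(x^{-1/8})$. As $\tilde\nu_k$ is bounded, $|a_k|<1$ and $\tilde\nu_k=\nu_k+\cO(x^{-1/8})$ for every $k$. So $\tilde\nu$ may be replaced by $\nu$ in \eqref{eq:key}, with an error $\cO(x^{-1/8}\ln x)$. Solving for $b_k$ gives
\[
b_k=\sqrt{\nu_k}\,\me^{-\mi\vartheta_k(x)}+\cO(x^{-1/8}\ln x),
\]
and \eqref{eq:main} follows from \eqref{eq:modes}.
\end{proof}

\begin{remark}\label{rem:scalar}
Multiplying the action of $\Omega$ on $\cV_k$ by a unimodular constant multiplies $a_k$ and $u_k$ by the same factor. The product $\me^{-\mi\arg a_k}u_k$, and hence \eqref{eq:main}, does not change. No attempt has been made to optimize the error term.
\hfill$\blacksquare$\end{remark}

\section{The Connection Formulae in Type $A$}\label{sec:typeA}
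For a solution of \eqref{eq:todaA}, Proposition~\ref{prop:zero} gives
\[
w_j=2\gamma_j\ln\frac x2+\rho_j+o(1),\qquad 1+\gamma_j-\gamma_{j+1}>0,\qquad\sum_j\gamma_j=\sum_j\rho_j=0.
\]
Extend $\gamma_j$ periodically to $j\in\mathbb Z$. The numbers $t_j=(j-\gamma_j)/N$ increase strictly, and $t_{j+N}=t_j+1$. For $j=0,\dots,N-1$ define
\begin{equation}\label{eq:measure}
z_j=\me^{2\pi\mi t_j},\qquad
p_j=\me^{\rho_j}N^{2\gamma_j}\prod_{l=1}^{N-1}\Gamma(t_{j+l}-t_j)^2.
\end{equation}
The points $z_j$ are distinct. Let $\Phi_k(z)$ be the monic orthogonal polynomials of the measure $\sum p_j\delta_{z_j}$, and put $A_k=-\Phi_k(0)$. These numbers are the complex conjugates of its Verblunsky coefficients.

\begin{theorem}\label{th:A}
Every real solution of \eqref{eq:todaA} has the asymptotics
\begin{equation}\label{eq:A}
w_j(x)\underset{x\to+\infty}{=}\frac2{\sqrt x}\sum_{k=1}^{N-1}\sqrt{\frac{\nu_k}{m_k}}\,\sin\Big(\vartheta_k(x)-\frac{2\pi jk}N\Big)+\cO\big(x^{-5/8}\ln x\big),
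\end{equation}
where $m_k=2\sin\frac{\pi k}N$, $\nu_k=-\frac1{2\pi}\ln(1-|A_k|^2)$, and
\begin{equation}\label{eq:phaseA}
\begin{aligned}
\vartheta_k(x)={}&m_kx+\nu_k\ln(m_k^3x)+2\sum_{l\neq k}\nu_l\ln\left|\frac{\sin\frac{\pi(k+l)}{2N}}{\sin\frac{\pi(k-l)}{2N}}\right|\\
&+\frac\pi4-\arg\Gamma(1+\mi\nu_k)+\arg A_k.
\end{aligned}
\end{equation}
The map $w\mapsto(A_1,\dots,A_{N-1})$ is a bijection from the set of real solutions onto the open unit polydisc.
\end{theorem}
\begin{proof}
Use the trace form and $\alpha_j(w)=w_j-w_{j+1}$. Then $h=N$, $\cV_k=\bigwedge^k\mathbb C^N$, and we may take $(\Lambda y)_j=y_{j+1}$. By Remark~\ref{rem:scalar} we may take $\Omega=\diag(\omega^{-j})$, so that $T=\diag(z_j)$. The vectors $f_p=N^{-1/2}(\omega^{jp})_j$ satisfy
\[
X(\varphi)f_p=2\cos(\varphi+2\pi p/N)f_p,\qquad\Omega f_p=f_{p-1}.
\]

\emph{The roots.} For $1\leqslant l\leqslant N-1$, let $\beta_{p,l}$ be the root whose root vector maps $f_p$ to a multiple of $f_{p+l}$. For this root \eqref{eq:root} holds with $m_\beta=2\sin(\pi l/N)$ and $\varphi_\beta=-\pi(2p+l)/N$. The $\sigma$-orbits are indexed by $l$. Take
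\[
v_k=f_0\wedge\dots\wedge f_{k-1},\qquad\beta_k=\beta_{-1,k},\qquad\varphi_k-\pi/N=-\pi(k-1)/N.
\]
Then $e_kf_{-1}=(-1)^{k-1}f_{k-1}$, and $u_k=(-1)^{k-1}\diag(\omega^{jk})$. With indices modulo $N$,
\[
\beta_k(\beta_{p,l}^\vee)=\delta_{p+l,k-1}+\delta_{p,-1}-\delta_{p+l,-1}-\delta_{p,k-1}.
\]
For the first two symbols $\varphi_\beta-\varphi_k\equiv\pm\pi(k-l)/N$, and for the last two $\varphi_\beta-\varphi_k\equiv\pm\pi(k+l)/N$. If $l=k$, the first two belong to $\beta_k$ and are excluded from \eqref{eq:Psi}, while the last two add $\nu_k\ln(m_k^2/4)$. So $\Psi_k$ is the first line of \eqref{eq:phaseA}.

\emph{The linear equation.} In $\mathbb C^N$, equation \eqref{eq:model} reads $\xi\,\md y_j/\md\xi=-\gamma_jy_j-\xi y_{j+1}$. It is solved by the Meijer functions
\[
y_j(\xi)=\frac1{2\pi\mi}\int_{c-\mi\infty}^{c+\mi\infty}\prod_{l=j}^{j+N-1}\Gamma(u+t_l)\,\Big(\frac\xi N\Big)^{-Nu-j}\md u,
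\]
where the contour lies to the right of all poles. Indeed, the equation follows from $\Gamma(u+1)=u\Gamma(u)$, and a shift of the contour gives $y_{j+N}=y_j$. The rightmost pole, $u=-t_j$, shows that $\xi^\gamma y$ tends, as $\xi\to0$, to the vector $\mathbf c$ with components
\[
N^{\gamma_j}\prod_{l=1}^{N-1}\Gamma(t_{j+l}-t_j).
\]
The $j$th component of $\me^{\rho/2}\mathbf c$ is $\sqrt{p_j}$.

For $N\geqslant2$ and $|\arg\zeta|<N\pi$, the asymptotics of the Meijer function as $\zeta\to\infty$ is \cite[\S5.7]{Luke}
\[
G^{N,0}_{0,N}(\zeta\,|\,b_1,\dots,b_N)\sim(2\pi)^{\frac{N-1}2}N^{-\frac12}\,\zeta^{\theta}\me^{-N\zeta^{1/N}},\qquad N\theta=\sum b_l-\frac{N-1}2.
\]
Here $\zeta=(\xi/N)^N$ and $\theta=j/N$. So $y=\mathrm{const}\cdot\me^{-\xi}(f_0+o(1))$ as $\xi\to\infty$ with $|\arg\xi|<\pi$.

The functions $\Omega^{-p}y(\omega^p\xi)$ also solve \eqref{eq:model}, and their limit vectors at the origin are $T^p\mathbf c$. For $0\leqslant p<k$, their directions tend to $f_p$ along the ray $\arg\xi=-\pi(k-1)/N$. Their exterior product is therefore the recessive solution in $\cV_k$, and
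\[
c_k=\mathbf c\wedge T\mathbf c\wedge\dots\wedge T^{k-1}\mathbf c.
\]
For a $k$-element set $J$ of indices, let $\Delta_J$ be the Vandermonde determinant of the points $z_j$, $j\in J$. Then \eqref{eq:ak} and Heine's formula \cite{Sim} give
\[
a_k=\frac{\sum_J|\Delta_J|^2\prod_{j\in J}p_jz_j}{\sum_J|\Delta_J|^2\prod_{j\in J}p_j}=(-1)^k\Phi_k(0)=(-1)^{k-1}A_k.
\]
The signs in $a_k$ and $u_k$ cancel in \eqref{eq:main}, and its imaginary part is \eqref{eq:A}.

\emph{The bijection.} We have $\sum_{j=0}^{N-1}t_j=(N-1)/2$, so $\prod z_j=(-1)^{N-1}$. Conversely, take $N$ distinct points of the circle with this product, and list all their arguments, divided by $2\pi$, in increasing order. Shifting the labels by one changes the sum of $N$ consecutive terms by $1$. So exactly one labelling has the sum $(N-1)/2$, and it determines $\gamma$. The ratios of the weights then determine $\rho$.

Thus the real solutions correspond bijectively to the probability measures with $N$ atoms for which $\prod z_j=(-1)^{N-1}$, that is, $A_N=1$. By Verblunsky's theorem for finitely supported measures \cite[Theorem~2.2.12]{Sim}, the probability measures with $N$ atoms correspond bijectively to the sequences with $|A_1|,\dots,|A_{N-1}|<1$ and $|A_N|=1$. This completes the proof.
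\end{proof}

\begin{corollary}\label{cor:regular}
For the solution of \eqref{eq:todaA} bounded at the origin, the measure is proportional to $\sum_j\me^{w_j(0)}\delta_{\omega^j}$, and
\[
\me^{2\pi\nu_k}=\frac{D_k^2}{D_{k-1}D_{k+1}},\qquad
D_k=\det\Big(\sum_j\me^{w_j(0)}\omega^{j(p-q)}\Big)_{p,q=1}^k,\quad D_0=1.
\]
\end{corollary}
\begin{proof}
Put $\gamma=0$ in \eqref{eq:measure}. Then use $\|\Phi_k\|^2=D_{k+1}/D_k$ and $1-|A_k|^2=\|\Phi_k\|^2/\|\Phi_{k-1}\|^2$.
\end{proof}

\begin{remark}
The case $N=3$ provides a check. Put $(w_0,w_1,w_2)=(0,-\ln H,\ln H)$ and $r=-x^2/4$. Then $H(r)$ solves the equation studied in \cite{KV23}. With $H_0=H(0)>0$, Corollary~\ref{cor:regular} gives
\[
\nu:=\nu_1=\nu_2=\frac1{2\pi}\ln\frac{H_0+1+H_0^{-1}}3,\qquad
A_1=\frac{\omega^2(H_0-1)(H_0-\omega^2)}{H_0^2+H_0+1}.
\]
The $k=1$ component of \eqref{eq:main} shows that the leading term of $H(r)-1$ is
\[
\frac{\sqrt{6\nu}}{(-3r)^{1/4}}\cos\Big(2\sqrt{-3r}+\nu\ln\big(24\sqrt{-3r}\big)+\frac\pi4-\arg\Gamma(1+\mi\nu)+\arg A_1\Big).
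\]
This agrees with the first asymptotic formula in Section~6 of \cite{KV23}.
\hfill$\blacksquare$\end{remark}

\appendix
\section{Appendix: The Two-Level Model}\label{app:zener}
The following calculation is classical \cite{Zen}. It is included to fix the phase.
\begin{lemma}\label{lem:zener}
Let $b\in\mathbb C$ and $\nu=|b|^2$. The $(2,1)$ entry of the propagator of
\begin{equation}\label{eq:zener}
\mi\frac{\md\chi}{\md s}=\begin{pmatrix}-s/2&b\\ \bar b&s/2\end{pmatrix}\chi
\end{equation}
from $s=-S$ to $s=S$ equals $\bar b\,G(\nu)\,\me^{-\mi(S^2/2+2\nu\ln S)}+\cO(1/S)$ as $S\to+\infty$, uniformly for bounded $b$.
\end{lemma}
\begin{proof}
Let $D_p$ be the parabolic cylinder function, and put $z=-\me^{-\pi\mi/4}s$. Its recurrence relations show that
\[
\chi_1=\me^{\pi\mi/4}D_{\mi\nu}(z),\qquad\chi_2=\bar b\,D_{\mi\nu-1}(z)
\]
is a solution. We use the expansions \cite[\S\S16.5, 16.52]{WW}, which are uniform for bounded $p$:
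\begin{align*}
D_p(z)&=z^p\me^{-z^2/4}\big(1+\cO(z^{-2})\big),&&\arg z=-\tfrac\pi4,\\
D_p(z)&=z^p\me^{-z^2/4}\big(1+\cO(z^{-2})\big)-\frac{\sqrt{2\pi}\,\me^{\pi\mi p}}{\Gamma(-p)}z^{-p-1}\me^{z^2/4}\big(1+\cO(z^{-2})\big),&&\arg z=\tfrac{3\pi}4.
\end{align*}
Up to errors $\cO(1/S)$, they give
\begin{gather*}
\chi_1(-S)=\me^{\pi\mi/4+\pi\nu/4}\me^{\mi(S^2/4+\nu\ln S)},\qquad\chi_2(-S)=0,\\
\chi_2(S)=\frac{\sqrt{2\pi}\,\bar b\,\me^{-\pi\nu/4}}{\Gamma(1-\mi\nu)}\,\me^{-\mi(S^2/4+\nu\ln S)}.
\end{gather*}
The propagator is unitary, so the required entry is $\chi_2(S)/\chi_1(-S)+\cO(1/S)$.
\end{proof}

\end{document}
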